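\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xn}{\mathfrak{X}_{n}(a,b)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\nVol}{NVol}

\begin{document}

\title{The volume of generalized parking function polytopes\\ from a lattice tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

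\begin{abstract}
For $\bx=(a,b,\dots,b)$, the $\bx$-parking functions of length $n$ span a polytope in $\R^n$ whose volume was found in closed form in (Hanada, Lentfer, and Vindas-Mel\'endez 2024).
We give a short, self-contained proof of their formula.
The difference body of the polytope tiles space by translation, so its volume is a determinant.
The coordinate hyperplanes cut the same body into products of parking function polytopes.
Together these two facts determine the square of the generating function for the volumes, and the formula follows from the binomial series for $\sqrt{1-t}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,n$ be positive integers and let $\bx=(a,b,\dots,b)\in\Z^n$.
A list of $n$ positive integers is an \emph{$\bx$-parking function} if, for each $i$, its $i$-th smallest entry is at most $a+(i-1)b$.
These lists have a convex hull $\Xn\subset\R^n$, the \emph{$\bx$-parking function polytope}.
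The case $a=b=1$ is that of classical parking functions, where the problem of finding the volume was posed by Stanley \cite{Sta} and solved by Amanbayeva and Wang \cite{AW} and by Stong \cite{Sto}.
Hanada, Lentfer, and Vindas-Mel\'endez \cite{HLV} then settled the general case.
We write $\Vol$ for Lebesgue measure and $\nVol=n!\Vol$ for normalized volume in $\R^n$, and we use the conventions $(-3)!!=-1$ and $(-1)!!=1$.

\begin{theorem}[Theorem 1.1, \cite{HLV}]\label{thm:main}
For all positive integers $a,b,n$,
\[
\nVol(\Xn)=-n!\left(\frac b2\right)^n\sum_{i=0}^n\binom ni(2i-3)!!\left(2n-1+\frac{2a-2}{b}\right)^{n-i}.
\]
\end{theorem}

The proofs we know of follow two routes.
The first divides the polytope into pyramids over its facets, uses the volume of the permutahedron to get a recursion, and solves the recursion with generating functions.
In \cite{HLV} this involves a differential equation, the Lambert $W$ function, and Ramanujan's Master Theorem.
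Behrend et al.\ \cite{BCC} independently treated $b=1$ starting from such a recursion.
The second route applies Postnikov's lattice point formula for generalized permutahedra \cite{Pos} and then enumerates graphs with at most one cycle in each component.
It yields the whole Ehrhart polynomial, and was carried out by Behrend \cite{Beh} for $b=1$ and by Hill, Luo, Trinh, and Vindas-Mel\'endez \cite{HLTV} for all $a,b$.

The proof given here needs no facet volumes, no enumeration of trees or graphs, and no Lambert function or Lagrange inversion.
It consists of computing the volume of one auxiliary polytope in two ways.
In Section \ref{sec:hull}, we describe $\Xn$ by inequalities, introduce its difference body, and cut that body along the coordinate hyperplanes.
In Section \ref{sec:volume}, we show that the difference body tiles space, read off its volume, and deduce Theorem \ref{thm:main} by taking a square root.
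Each of the three geometric steps is an instance of a known principle, which we credit where it appears and prove directly in the case we need.
Our contribution is the observation that together they determine the volume; we have not found this argument in the literature.
Section \ref{sec:future} discusses the scope of the method.

\section{The convex hull of \texorpdfstring{$\bx$}{x}-parking functions and its difference body}\label{sec:hull}

Fix $a,b,n$, and set
\[
m:=2n-1+\frac{2a-2}{b},\qquad f(j):=\frac{j(m-j)}{2},\qquad u_j:=f(j)-f(j-1)=n-j+\frac{a-1}{b}.
\]
Since $u_1,\dots,u_n\geq0$, we have $0=f(0)\leq f(1)\leq\cdots\leq f(n)$.
For $S\subseteq[k]:=\{1,\dots,k\}$ and $y\in\R^k$, write $y(S):=\sum_{i\in S}y_i$.
Let $\one_S$ be the indicator vector of $S$, and let $\one$ be the all-ones vector.

\begin{definition}
For $0\leq k\leq n$, let
\begin{align*}
P_k&:=\{y\in\R_{\geq0}^k : y(S)\leq f(|S|)\text{ for all }S\subseteq[k]\},\\
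Q_k&:=\{y\in\R^k : |y(S)|\leq f(|S|)\text{ for all }S\subseteq[k]\},
\end{align*}
and let $V_k:=\Vol(P_k)$. The point $P_0=Q_0=\R^0$ has volume $1$.
\end{definition}

Note that $m$ stays fixed as $k$ varies.

\subsection{Inequality description}
The following description is known (see \cite{HLV} and Theorem 2.3 of \cite{Bay}).
The proof is the greedy argument of Edmonds \cite{Edm}.

\begin{proposition}\label{prop:ineq}
We have $\Xn=\one+bP_n$.
\end{proposition}

\begin{proof}
The entries of an $\bx$-parking function are at least $1$, and its $j$-th largest entry is at most $a+(n-j)b=1+bu_j$.
As $u_1+\cdots+u_j=f(j)$, it lies in the convex set $\one+bP_n$.

For the other inclusion, let $y\in P_n$.
By the separating hyperplane theorem, it suffices to find, for each $c\in\R^n$, an $\bx$-parking function $\one+bv$ with $c\cdot y\leq c\cdot v$.
By symmetry we may assume $c_1\geq\cdots\geq c_n$.
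Let $r$ be the number of positive entries of $c$, and take $v=(u_1,\dots,u_r,0,\dots,0)$, so that $\one+bv$ is an $\bx$-parking function.
Put $d_j=c_j-c_{j+1}$ for $j<r$ and $d_r=c_r$; these numbers are nonnegative.
Using $y\geq0$ and summing by parts,
\[
c\cdot y\leq\sum_{j=1}^r c_jy_j=\sum_{j=1}^r d_j\,y([j])\leq\sum_{j=1}^r d_jf(j)=\sum_{j=1}^r c_ju_j=c\cdot v.\qedhere
\]
\end{proof}

\subsection{Cutting into orthants}
The next lemma is a case of the decomposition of a difference of anti-blocking polytopes due to Chappell, Friedl, and Sanyal (Lemma 3.12 of \cite{CFS}; see also \cite{AAS}).
Its proof shows that $Q_k$ is the difference body $P_k-P_k$.

\begin{lemma}\label{lem:orthants}
For $0\leq k\leq n$,
\[
\Vol(Q_k)=\sum_{j=0}^k\binom kj V_jV_{k-j}.
\]
\end{lemma}

\begin{proof}
For $T\subseteq[k]$, consider the orthant where $y_i\geq0$ for $i\in T$ and $y_i\leq0$ for $i\notin T$.
There,
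\[
y(S\setminus T)\leq y(S)\leq y(S\cap T)\qquad\text{for all }S\subseteq[k].
\]
Since $f$ is nondecreasing on $\{0,\dots,k\}$, the inequalities of $Q_k$ indexed by subsets of $T$ and by subsets of $[k]\setminus T$ imply all the others on this orthant.
So the part of $Q_k$ in this orthant is $P_{|T|}\times(-P_{k-|T|})$, up to a permutation of coordinates.
Now sum over $T$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \p/\q in {4/-1,-1/4,3/3,-4/1,1/-4,-3/-3}
  {\draw[gray,shift={(\p,\q)}] (2,1)--(1,2)--(-2,2)--(-2,-1)--(-1,-2)--(2,-2)--cycle;}
\fill[cyan!50] (0,0)--(2,0)--(2,1)--(1,2)--(0,2)--cycle;
\fill[cyan!50] (0,0)--(-2,0)--(-2,-1)--(-1,-2)--(0,-2)--cycle;
\fill[cyan!15] (0,0) rectangle (-2,2);
\fill[cyan!15] (0,0) rectangle (2,-2);
\draw (-2,0)--(2,0) (0,-2)--(0,2);
\draw[thick] (2,1)--(1,2)--(-2,2)--(-2,-1)--(-1,-2)--(2,-2)--cycle;
\node at (0.9,0.8) {\small $P_2$};
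\node at (-0.95,-0.8) {\small $-P_2$};
\foreach \p/\q in {0/0,4/-1,-1/4,3/3,-4/1,1/-4,-3/-3}
  {\fill[magenta] (\p,\q) circle (3.5pt);}
\end{tikzpicture}
\caption{The hexagon $Q_2$ for $m=5$. The axes cut it into two copies of $P_2$ and two copies of $P_1\times P_1$. Its translates by the lattice spanned by $(4,-1)$ and $(-1,4)$ tile the plane, so its area is $15$.}
\label{fig:tiling}
\end{figure}

\section{Volume}\label{sec:volume}

We now compute $\Vol(Q_k)$ a second time, by showing that $Q_k$ is a linear image of a Voronoi cell; see Figure \ref{fig:tiling}.
The lattice involved is of Voronoi's first kind, and the fact that the cell of such a lattice is cut out by inequalities indexed by subsets is classical (see Conway and Sloane \cite{CS}).
A related tiling underlies Dall and Pfeifle's proof of the matrix tree theorem \cite{DP}.

\begin{lemma}\label{lem:tiling}
For $0\leq k\leq n$, we have $\Vol(Q_k)=m^k-km^{k-1}$.
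\end{lemma}

\begin{proof}
The set $Q_0$ is a point and $Q_1$ is an interval of length $m-1$, so assume $k\geq2$.
Then $m\geq2k-1>k$.
Let $M=mI-J$, where $J$ is the $k\times k$ all-ones matrix.
Its eigenvalues are $m,\dots,m,m-k$, so $M$ is positive definite and $\det M=m^k-km^{k-1}$.
Equip $\R^k$ with the inner product $\langle w,z\rangle:=w\cdot Mz$ and its norm $\|\cdot\|$.
For $S,T\subseteq[k]$,
\begin{equation}\label{eq:inner}
\langle\one_S,\one_T\rangle=m|S\cap T|-|S||T|,\qquad\text{and in particular}\qquad \tfrac12\|\one_S\|^2=f(|S|).
\end{equation}

Let $D$ be the set of $w\in\R^k$ with $\|w\|\leq\|w-z\|$ for all $z\in\Z^k$.
The integer translates of $D$ cover $\R^k$, because every point has a nearest integer point, and any two of them overlap only within a hyperplane.
Hence $\Vol(D)=1$.
Expanding $\|w-z\|^2$ and putting $y=Mw$, we see that
\[
MD=\{y\in\R^k : z\cdot y\leq\tfrac12\|z\|^2\text{ for all }z\in\Z^k\},
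\]
and this set has volume $\det M$.
By (\ref{eq:inner}), the inequalities with $z=\pm\one_S$ are exactly those defining $Q_k$.
It remains to show that they imply the rest.

Write $z\in\Z^k$ as the sum of its layers $z^{(1)},\dots,z^{(\ell)}$, which are the nonzero vectors in the list
\[
\one_{\{i\,:\,z_i\geq h\}},\quad -\one_{\{i\,:\,z_i\leq-h\}}\qquad(h=1,2,\dots).
\]
Two layers of the same sign have nested supports $S\subseteq T$, so their inner product is $|S|(m-|T|)\geq0$ by (\ref{eq:inner}).
Two layers of opposite signs have disjoint supports $S,T$, so their inner product is $|S||T|\geq0$.
Therefore every $y\in Q_k$ satisfies
\[
z\cdot y=\sum_{s=1}^\ell z^{(s)}\cdot y\leq\frac12\sum_{s=1}^\ell\|z^{(s)}\|^2\leq\frac12\|z\|^2.
\]
Thus $Q_k=MD$.
\end{proof}

Comparing the two lemmas gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F(t):=\sum_{k=0}^nV_k\,t^k/k!$, and work with formal power series modulo $t^{n+1}$.
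By Lemmas \ref{lem:orthants} and \ref{lem:tiling},
\[
F(t)^2\equiv\sum_{k\geq0}(m^k-km^{k-1})\frac{t^k}{k!}=(1-t)e^{mt}.
\]
Let $G(t):=\sqrt{1-t}\,e^{mt/2}$.
Then $(F-G)(F+G)\equiv0$, and $F+G$ is invertible because its constant term is $2$.
Hence $F\equiv G$.
The binomial series gives
\[
\sqrt{1-t}=-\sum_{i\geq0}\frac{(2i-3)!!}{2^i}\,\frac{t^i}{i!},
\]
so comparing the coefficients of $t^n/n!$ in $F$ and $G$ yields
\[
V_n=-\frac1{2^n}\sum_{i=0}^n\binom ni(2i-3)!!\,m^{n-i}.
\]
Finally, $\nVol(\Xn)=n!\,b^nV_n$ by Proposition \ref{prop:ineq}.
\end{proof}

\begin{example}
Take $n=3$ and $a=b=1$, so that $m=5$.
For $k=1,2,3$, the two lemmas say
\[
2V_1=4,\qquad 2V_2+2V_1^2=15,\qquad 2V_3+6V_1V_2=50.
\]
Thus $V_1=2$, $V_2=7/2$, and $V_3=4$, which agrees with the volume of $\X_3(1,1)$ computed in \cite{AW}.
\end{example}

\begin{remark}
By Proposition \ref{prop:ineq}, $\one+bP_k=\X_k(a+(n-k)b,\,b)$ for $1\leq k\leq n$.
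The generating function in \cite{HLV} runs over $\X_k(a,b)$ with $a$ fixed.
Fixing $m$ instead is what removes the Lambert function.
\end{remark}

We also recover the volume of the \emph{partial permutahedron} $\mathcal P(n,p)$ of Heuer and Striker \cite{HS}, the convex hull of the vectors in $\{0,1,\dots,p\}^n$ with no repeated nonzero entry.

\begin{corollary}[\cite{BCC,HLV}]
For positive integers $n,p$ with $p\geq n-1$,
\[
\nVol(\mathcal P(n,p))=-\frac{n!}{2^n}\sum_{i=0}^n\binom ni(2i-3)!!\,(2p+1)^{n-i}.
\]
\end{corollary}

\begin{proof}
Take $a=p-n+2$ and $b=1$, so that $m=2p+1$ and $u_j=p+1-j$.
The vectors spanning $\mathcal P(n,p)$ lie in $P_n$, and they include every permutation of the vectors $v$ in the proof of Proposition \ref{prop:ineq}.
That proof therefore shows $\mathcal P(n,p)=P_n=\Xn-\one$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Further Directions and Discussion}\label{sec:future}

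The argument uses two properties of $f$.
Lemma \ref{lem:orthants} needs only that $f$ is nondecreasing on $\{0,\dots,n\}$, so it holds for the parking function polytope of any positive integer vector $\bx$.
Lemma \ref{lem:tiling} uses that $f$ is quadratic, which corresponds to $\bx$ having the form $(a,b,\dots,b)$.
For other vectors $\bx$, volume formulas are given in \cite{HLTV,LT}.

Our proof concerns only the volume, whereas the methods of \cite{Beh,HLTV} also count lattice points.

\begin{problem}
Derive the Ehrhart polynomial of $\Xn$ from the orthant decomposition of its difference body, without enumerating graphs.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AW}
A.~Amanbayeva and D.~Wang, \emph{The convex hull of parking functions of length $n$}, Enumer. Comb. Appl. \textbf{2} (2022), no.~2, Paper No. S2R10.

\bibitem{AAS}
S.~Artstein-Avidan, S.~Sadovsky, and R.~Sanyal, \emph{Geometric inequalities for anti-blocking bodies}, arXiv:2008.10394.

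\bibitem{Bay}
M.~M. Bayer, S.~Borgwardt, T.~Chambers, S.~Daugherty, A.~Dawkins, D.~Deligeorgaki, H.-C. Liao, T.~McAllister, A.~Morrison, G.~Nelson, and A.~R. Vindas-Mel\'endez, \emph{Combinatorics of generalized parking-function polytopes}, arXiv:2403.07387.

\bibitem{Beh}
R.~E. Behrend, \emph{Ehrhart polynomials of partial permutohedra}, arXiv:2403.06975.

\bibitem{BCC}
R.~E. Behrend, F.~Castillo, A.~Chavez, A.~Diaz-Lopez, L.~Escobar, P.~E. Harris, and E.~Insko, \emph{Partial permutohedra}, arXiv:2207.14253.

\bibitem{CFS}
T.~Chappell, T.~Friedl, and R.~Sanyal, \emph{Two double poset polytopes}, SIAM J. Discrete Math. \textbf{31} (2017); arXiv:1606.04938.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem{DP}
A.~Dall and J.~Pfeifle, \emph{A polyhedral proof of the matrix tree theorem}, arXiv:1404.3876.

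\bibitem{Edm}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, pp.~69--87.

\bibitem{HLV}
M.~Hanada, J.~Lentfer, and A.~R. Vindas-Mel\'endez, \emph{Generalized parking function polytopes}, Ann. Comb. \textbf{28} (2024); arXiv:2212.06885.

\bibitem{HS}
D.~Heuer and J.~Striker, \emph{Partial permutation and alternating sign matrix polytopes}, SIAM J. Discrete Math. \textbf{36} (2022).

\bibitem{HLTV}
C.~Hill, A.~Luo, V.~Trinh, and A.~R. Vindas-Mel\'endez, \emph{Lattice slices, Ehrhart polynomials, and magic positivity of generalized parking-function polytopes}, arXiv:2607.15503.

\bibitem{LT}
F.~Liu and W.~Thawinrak, \emph{Parking function polytopes}, arXiv:2512.14199.

\bibitem{Pos}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

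\bibitem{Sta}
R.~P. Stanley, \emph{Problem 12191}, Amer. Math. Monthly \textbf{127} (2020).

\bibitem{Sto}
R.~Stong, \emph{The polytope of parking functions}, solution to Problem 12191, Amer. Math. Monthly \textbf{129} (2022).

\end{thebibliography}

\end{document}
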